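\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Imin}{I_{\mathrm{min}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\sub}{\subseteq}
\newcommand{\nin}{\noindent}
\newcommand{\mn}{\medskip\noindent}

\begin{document}

\title{Minimum Influence and Harris' Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Friedgut, Kahn, Kalai and Keller bounded the correlation of two increasing
families from below by the least influence of the first times the variance of
the second, up to the square root of a logarithm. The logarithm has since been
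removed by the spectral method that settled Chv\'atal's conjecture. We show
that the bound, with no logarithm and with constant $1/4$, already follows from
the textbook induction for Harris' inequality, provided one always conditions
on a variable of \emph{largest} influence. The proof is self-contained and also
works for biased measures.
\end{abstract}

\section{Introduction}\label{sec:intro}

\nin {\em Definitions.}
Let $\mu$ be the uniform measure on $\Omega=\{0,1\}^n$, and let
$[n]=\{1,\ldots,n\}$. Call $\A\sub\Omega$ \emph{increasing} if it is closed
under changing 0's to 1's, and put
$\Cor(\A,\B)=\mu(\A\cap\B)-\mu(\A)\mu(\B)$. A variable $i\in[n]$ is
\emph{pivotal} for $\A$ at $x$ if flipping $x_i$ changes membership in $\A$.
The probability of this event is the \emph{influence} $I_i(\A)$, and
$\Imin(\A)$ is the least of the $n$ influences.

\medskip
Harris~\cite{Harris} showed that increasing families have nonnegative
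correlation, and Talagrand~\cite{Talagrand96} began the search for lower bounds
in terms of influences. Friedgut, Kahn, Kalai and Keller~\cite{FKKK} found that
Chv\'atal's conjecture on intersecting families is equivalent to one such
bound: $\Cor(\A,\B)\geq\frac14\Imin(\A)$ for increasing $\A,\B$ with $\B$
\emph{antipodal} (containing exactly one of any two opposite points of
$\Omega$). Their main result for arbitrary increasing families, inequality~(3)
and Corollary~4.7 of~\cite{FKKK}, is as follows.

\begin{theorem}[\cite{FKKK}]\label{T:FKKK}
There is an absolute constant $c>0$ such that all increasing $\A,\B\sub\Omega$
with $\Imin(\A)>0$ satisfy
\[
\Cor(\A,\B)\geq c\,\frac{\Imin(\A)}{\sqrt{\log (e/\Imin(\A))}}\,
\mu(\B)(1-\mu(\B)).
\]
\end{theorem}

\nin
Their proof quotes two substantial theorems: the correlation inequality of
Keller, Mossel and Sen~\cite{KMS14}, and Talagrand's
sharpening~\cite{Talagrand94} of the Kahn--Kalai--Linial theorem. Here we prove
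the following stronger statement from first principles. (The $\hat\B(S)$ are
the Fourier coefficients of $\B$; see Section~\ref{sec:prelim}.)

\begin{theorem}\label{T:main}
All increasing $\A,\B\sub\Omega$ satisfy
\begin{equation}\label{E:main}
\Cor(\A,\B)\;\geq\;\frac14\sum_{S\neq\emptyset}\hat\B(S)^2\max_{i\in S}I_i(\A)
\;\geq\;\frac14\,\Imin(\A)\,\mu(\B)(1-\mu(\B)).
\end{equation}
\end{theorem}

\nin
Since $\log(e/x)\geq1$ on $(0,1]$, this gives Theorem~\ref{T:FKKK} with
$c=1/4$.\footnote{Inequality~(3) of~\cite{FKKK} is written with
$\log(1/\Imin(\A))$, which makes sense for $n\geq2$. This only affects $c$: for
increasing $\A$ we have $\sum I_i(\A)^2=4\sum\hat\A(\{i\})^2\leq1$, so
$\Imin(\A)\leq2^{-1/2}$.}
It also gives the logarithm-free version, which is Conjecture~1.3
of~\cite{FKKK}.

Our contribution is the proof of \eqref{E:main}; the inequality itself is
known. The sum in \eqref{E:main} goes back to a conjecture of Kahn (see
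\cite[Conjecture~5.1 and Proposition~5.3]{FKKK}). Chang, Liu and
Liu~\cite{CLL}, whose way of writing it we adopt, recently proved a sharp
inequality that yields \eqref{E:main} with $1/2$ in place of $1/4$, and with
$1$ when $\B$ is antipodal. This settled Chv\'atal's conjecture.
Keevash~\cite{Keevash} then proved Kahn's conjecture in full, and Ellis, Filmus
and Friedgut~\cite{EFF} gave the shortest form of the method that we know.

That method is spectral. One forms a matrix of Fourier coefficients indexed by
pairs of points of one of the families. One then constructs many eigenvectors,
by controlling the supports of suitable functions and of their transforms, and
proves these linearly independent. This bounds the sum of the squares of the
entries from below, and a separate count of translates relates that sum to
influences.

None of these steps is needed for Theorem~\ref{T:main}. We use the induction
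that proves Harris' inequality, together with the facts that a maximum is
convex and that $s-s^2$ is 1-Lipschitz on $[0,1]$. The price is the constant,
which is immaterial for Theorem~\ref{T:FKKK}, but means that we do not reprove
Chv\'atal's conjecture.

Induction on restrictions has been used for quantitative correlation
inequalities before, for instance by Talagrand~\cite{Talagrand96}, by Chang and
Chen~\cite{CC} under sub- or supermodularity assumptions, and by Chang, Liu and
Liu~\cite{CLLdiag}, who average over four pairs of restrictions to obtain a
diagonal spectral bound. What makes the plain two-pair induction suffice here
is the choice of variable.

Section~\ref{sec:prelim} contains the one lemma we need, and
Section~\ref{sec:proof} the induction. The last two sections, which play no
part in the proof, derive other bounds from~\cite{FKKK} and treat biased
measures.

\section{Preliminaries}\label{sec:prelim}

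\subsection{Fourier-Walsh weights}

The functions $u_S(x)=\prod_{i\in S}(-1)^{x_i}$, for $S\sub[n]$, form an
orthonormal basis of $L^2(\mu)$. We write $\chi_\B$ for the indicator of $\B$
and $\hat\B(S)=\E[\chi_\B u_S]$. By Parseval's identity,
$\sum_{S\neq\emptyset}\hat\B(S)^2=\mu(\B)(1-\mu(\B))$, which accounts for the
second inequality in \eqref{E:main}.

\mn {\em Definition.}
For $a\in[0,\infty)^n$ and $\B\sub\Omega$, let
\[
W(a,\B)=\sum_{S\neq\emptyset}\hat\B(S)^2\max_{i\in S}a_i .
\]

\nin
As a nonnegative combination of maxima, $W$ is convex in $a$. It is also
Lipschitz in $\B$:

\begin{lemma}\label{L:Lip}
If $a\in[0,m]^n$ and $\B,\C\sub\Omega$, then
$W(a,\B)\leq W(a,\C)+m\,\mu(\B\triangle\C)$.
\end{lemma}

\begin{proof}
With $J_t=\{i:a_i>t\}$ we have $W(a,\cdot)=\int_0^m W(\chi_{J_t},\cdot)\,dt$, so
it is enough to treat $m=1$ and $a=\chi_J$ with $J\sub[n]$. Let $f$ and $g$ be
the averages of $\chi_\B$ and $\chi_\C$ over the variables in $J$. This
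averaging kills $u_S$ if $S$ meets $J$ and fixes it otherwise, so
\[
W(\chi_J,\B)=\sum_{S\cap J\neq\emptyset}\hat\B(S)^2
=\E[\chi_\B^2]-\E[f^2]=\E[f-f^2],
\]
and likewise $W(\chi_J,\C)=\E[g-g^2]$. As $s-s^2$ is 1-Lipschitz on $[0,1]$,
the two differ by at most $\E|f-g|\leq\E|\chi_\B-\chi_\C|=\mu(\B\triangle\C)$.
\end{proof}

\subsection{The identity behind Harris' inequality}

Fix $k\in[n]$. For $b\in\{0,1\}$, let $\A^b$ be the set of $x\in\Omega$ that
lie in $\A$ once $x_k$ is reset to $b$. If $\A$ is increasing, then so is
$\A^b$, and $\mu(\A^1)-\mu(\A^0)=I_k(\A)$. The measure of any family $\C$ is
the average of $\mu(\C^0)$ and $\mu(\C^1)$. Applying this to $\A$, $\B$ and
$\A\cap\B$ gives the familiar identity, for increasing $\A$ and $\B$,
\begin{equation}\label{E:Harris}
\Cor(\A,\B)=\frac12\sum_{b}\Cor(\A^b,\B^b)+\frac14 I_k(\A)I_k(\B).
\end{equation}

\section{Proof of Theorem~\ref{T:main}}\label{sec:proof}

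Let $a=(I_1(\A),\ldots,I_n(\A))$. We show that $W(a,\B)\leq4\,\Cor(\A,\B)$ for
all increasing $\B$, by induction on the number of variables on which $\A$
depends. If there are none, both sides vanish.

Otherwise choose $k$ with $a_k$ \emph{largest}, and let $a^b_i$ be the
probability that $i$ is pivotal for $\A$ given that $x_k=b$. Then
$a=\frac12(a^0+a^1)$, so by the choice of $k$,
\[
a^0,a^1\in[0,2a_k]^n .
\]
The families $\B$ and $\B^b$ differ exactly where $x_k\neq b$ and $k$ is
pivotal for $\B$, so $\mu(\B\triangle\B^b)=\frac12I_k(\B)$.

For $i\neq k$ we have $a_i^b=I_i(\A^b)$, while $a^b_k$ has no effect on
$W(a^b,\B^b)$, because $\widehat{\B^b}(S)=0$ whenever $k\in S$. Since $\A^b$
depends on fewer variables than $\A$, the inductive hypothesis therefore gives
$W(a^b,\B^b)\leq4\,\Cor(\A^b,\B^b)$. Thus
\begin{align*}
W(a,\B)&\leq\frac12\sum_b W(a^b,\B)
 &&\text{(convexity)}\\
&\leq\frac12\sum_b W(a^b,\B^b)+2a_k\cdot\frac12I_k(\B)
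 &&\text{(Lemma~\ref{L:Lip})}\\
&\leq2\sum_b\Cor(\A^b,\B^b)+I_k(\A)I_k(\B)
 &&\text{(induction),}
\end{align*}
and by \eqref{E:Harris} the last line equals $4\,\Cor(\A,\B)$.\qed

\mn {\em Remarks.}
1. The same induction cannot be run on $\Imin(\A)$ directly: a minimum is
concave, and both $\A^0$ and $\A^1$ may ignore variables that matter for $\A$.
Passing to the convex quantity $W$ repairs this. It remains to pay for
replacing $\B$ by $\B^b$. The cost is at most $I_k(\B)\max_iI_i(\A)$, while
\eqref{E:Harris} supplies $I_k(\B)I_k(\A)$, and this dictates the choice of $k$.

\mn
2. Two of the ingredients are familiar from other settings. The integral in
Lemma~\ref{L:Lip} exhibits $W(\cdot,\B)$ as the Lov\'asz
extension~\cite{Lovasz} of the submodular function $J\mapsto W(\chi_J,\B)$, and
splitting on a most influential variable is a standard rule for growing
decision trees (see e.g.~\cite{BLT}).

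\section{Related correlation inequalities}\label{sec:related}

When $\mu(\B)=1/2$, Theorem~\ref{T:main} gives $\Cor(\A,\B)\geq\Imin(\A)/16$.
This contains Corollary~4.2 and Proposition~4.4 of~\cite{FKKK}, the latter
without its hypotheses on $\mu(\A)$ and on the regularity of $\B$. We also
obtain the following (which of course follows from~\cite{CLL} as well).

\begin{corollary}\label{C:alpha}
If $\A,\B\sub\Omega$ are increasing and $0\leq\alpha\leq1$, then
\[
\Cor(\A,\B)\geq\sum_{S,T\neq\emptyset}
\frac{|S\cap T|}{|S|^{\alpha}|T|^{1-\alpha}}\,\hat\A(S)^2\hat\B(T)^2 .
\]
\end{corollary}

\nin
This gives Conjecture~5.4 of~\cite{FKKK}. The case $\alpha=1/2$ is
Proposition~5.5 there, and keeping only the terms with $S=T$ gives
Corollary~5.6.

\begin{proof}
Parseval's identity, applied to the change in $\chi_\A$ when $x_i$ is flipped,
gives $I_i(\A)=4\sum_{S\ni i}\hat\A(S)^2$. So for $T\neq\emptyset$,
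\[
\frac14\max_{i\in T}I_i(\A)\geq\frac1{4|T|}\sum_{i\in T}I_i(\A)
=\sum_{S\neq\emptyset}\frac{|S\cap T|}{|T|}\hat\A(S)^2,
\]
and the case $\alpha=0$ follows from \eqref{E:main}. Exchanging $\A$ and $\B$
gives the case $\alpha=1$. The others follow from the weighted AM-GM inequality
$|S|^{-\alpha}|T|^{\alpha-1}\leq\alpha/|S|+(1-\alpha)/|T|$.
\end{proof}

\section{Does the measure have to be uniform?}\label{sec:biased}

Our argument makes no use of the group structure of $\Omega$, and it adapts at
once to biased measures. In this section the $x_i$ are independent under $\mu$,
each equal to 1 with probability $p\in(0,1)$. Correlations and influences
(still the probabilities of being pivotal) refer to this measure.

\begin{proposition}\label{P:biased}
All increasing $\A,\B\sub\Omega$ satisfy
\[
\Cor(\A,\B)\geq p(1-p)\,\Imin(\A)\,\mu(\B)(1-\mu(\B)).
\]
\end{proposition}

\begin{proof}
Define $W$ using the orthonormal basis
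$u_S(x)=\prod_{i\in S}\bigl((p-x_i)/\sqrt{p(1-p)}\bigr)$. Lemma~\ref{L:Lip} and
its proof are unchanged. Put $\pi_1=p$ and $\pi_0=1-p$. In the notation of
Section~\ref{sec:proof} we now have
\[
a=\sum_b\pi_ba^b,\qquad a^b\in[0,a_k/\pi_b]^n,\qquad
\mu(\B\triangle\B^b)=(1-\pi_b)I_k(\B),
\]
and \eqref{E:Harris} becomes
$\Cor(\A,\B)=\sum_b\pi_b\Cor(\A^b,\B^b)+\pi_0\pi_1I_k(\A)I_k(\B)$. Since
$\sum_b(1-\pi_b)=1$, convexity and Lemma~\ref{L:Lip} give
\[
W(a,\B)\leq\sum_b\pi_bW(a^b,\B)\leq\sum_b\pi_bW(a^b,\B^b)+I_k(\A)I_k(\B).
\]
The same induction now yields $\pi_0\pi_1W(a,\B)\leq\Cor(\A,\B)$, and Parseval's
identity finishes the proof.
\end{proof}

\nin\textbf{Example.}
To see how much is lost in the constant, let $\A$ consist of the all-ones point
alone and let $\B$ omit only the all-zeros point (for $p=1/2$, compare
\cite[Section~5]{CLL}). Then $\Cor(\A,\B)=p^n(1-p)^n$ and $\Imin(\A)=p^{n-1}$,
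so
\[
\frac{\Cor(\A,\B)}{\Imin(\A)\mu(\B)(1-\mu(\B))}=\frac{p}{1-(1-p)^n}\rightarrow p
\qquad(n\rightarrow\infty).
\]
With the two families exchanged the limit is $1-p$. Hence no constant larger
than $\min\{p,1-p\}$ is possible in Proposition~\ref{P:biased}. The constant
$p(1-p)$ given by the induction is thus always within a factor 2 of the best
one, and is asymptotically optimal as $p$ tends to 0 or 1.

\begin{thebibliography}{99}

\bibitem{BLT} G. Blanc, J. Lange, and L.-Y. Tan, Top-down induction of decision
trees: rigorous guarantees and inherent limitations, arXiv:1911.07375, 2019.

\bibitem{CC} F. Chang and Y. Chen, Talagrand-type correlation inequalities for
submodular and supermodular functions on the hypercube, arXiv:2510.22307, 2025.

\bibitem{CLLdiag} F. Chang, H. Liu, and M. Liu, The sharp diagonal spectral
correlation inequality on the discrete cube, arXiv:2606.32024, 2026.

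\bibitem{CLL} F. Chang, H. Liu, and M. Liu, A proof of Chv\'atal's conjecture
via a sharp correlation inequality, arXiv:2609.19123, 2026.

\bibitem{EFF} D. Ellis, Y. Filmus, and E. Friedgut, Chv\'atal's conjecture: a
proof from The Book, arXiv:2609.28404, 2026.

\bibitem{FKKK} E. Friedgut, J. Kahn, G. Kalai, and N. Keller, Chv\'atal's
conjecture and correlation inequalities, {\it J. Combin. Theory Ser. A}
\textbf{156}, pp.~22--43, 2018. (Numbering as in arXiv:1608.08954.)

\bibitem{Harris} T. E. Harris, A lower bound for the critical probability in a
certain percolation process, {\it Proc. Cambridge Phil. Soc.} \textbf{56},
pp.~13--20, 1960.

\bibitem{Keevash} P. Keevash, On Kahn's flow conjecture, arXiv:2609.23595, 2026.

\bibitem{KMS14} N. Keller, E. Mossel, and A. Sen, Geometric influences II:
Correlation inequalities and noise sensitivity, {\it Ann. Inst. Henri
Poincar\'e} \textbf{50(4)}, pp.~1121--1139, 2014.

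\bibitem{Lovasz} L. Lov\'asz, Submodular functions and convexity, in
{\it Mathematical Programming: The State of the Art}, pp.~235--257, Springer,
1983.

\bibitem{Talagrand94} M. Talagrand, On Russo's approximate zero-one law,
{\it Ann. Probab.} \textbf{22}, pp.~1576--1587, 1994.

\bibitem{Talagrand96} M. Talagrand, How much are increasing sets positively
correlated?, {\it Combinatorica} \textbf{16(2)}, pp.~243--258, 1996.

\end{thebibliography}
\end{document}
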